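# Rigidity of equilibrium states on unstable leaves, down to the critical regularity

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Carrasco and Rodriguez-Hertz [CRH] consider a topologically mixing metric Anosov flow and a **Hölder** potential. They construct Radon measures on all strong unstable leaves, and prove that the equilibrium state is the only probability, invariant or not, with these conditional measures. The corresponding statement for transverse measures is due to Bowen–Marcus [BM] for the zero potential and to Babillot–Ledrappier [BL] for Hölder potentials. Schapira [S] and Paulin–Pollicott–Schapira [PPS] treat geodesic flows, including noncompact ones. All such results for flows that I know assume Hölder regularity.

More is known for shifts. Write a normalized potential as $\log g$, and let $v_n$ be its $n$-th variation. Hölder regularity means that $v_n$ decays exponentially. The invariant measure with transition probabilities $g$ is unique in each of these cases:

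- $\sum v_n^2<\infty$ (Johansson–Öberg [JO]);
- $v_n=o(n^{-1/2})$ (Johansson–Öberg–Pollicott [JOP]);
- $\limsup\sqrt n\,v_n<2$ (Berger–Conache–Johansson–Öberg [BCJO]).

Uniqueness among invariant measures is weaker than rigidity: [BCJO] also gives an example with a unique invariant measure whose transfer operator iterates do not converge. Nonuniqueness was discovered by Bramson–Kalikow [BK]. Berger–Hoffman–Sidoravicius [BHS] obtained it with $(v_n)\in\ell^p$ for any given $p>2$.

This paper extends the theorem of [CRH] to the critical regularity $n^{-1/2}$ and shows that this is optimal up to a factor $\sqrt{\log\log n}$. Both results improve on those above even for the full shift.

| | Previously | Here |
|---|---|---|
| Rigidity for flows | Hölder potentials | $\limsup\sqrt n\,v_n<2\sqrt2$; also Bowen potentials with convergent leaf cocycle |
| Shifts | Uniqueness if $\limsup\sqrt n\,v_n<2$ | Uniqueness and uniform convergence if $\limsup\sqrt n\,v_n<2\sqrt2$ |
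| Counterexamples | $(v_n)\in\ell^p$, given $p>2$ | $v_n=O(\sqrt{\log\log n/n})$ |

The comparison is with the literature as I remember it; I could not run a search.

## 2. Setting and statements

### Flows

Throughout, $(f_t)$ is a topologically mixing metric Anosov flow on a compact space $M$. The leaf $W^u(x)$ consists of the points backward asymptotic to $x$. The sets
$$W^u_\varepsilon(x)=\{z\in W^u(x): d(f_{-t}x,f_{-t}z)\le\varepsilon\ \text{for all }t\ge0\}$$
form a neighbourhood basis at $x$ in the leaf. For some $\varepsilon_0>0$, the sets $W^u_{\varepsilon_0}(x)$ contract uniformly and exponentially in backward time. Consequently,
$$z\in W^u_{\varepsilon_0}(x)\ \text{ and }\ \sup_{t\ge0}d(f_tx,f_tz)\le\varepsilon_0\quad\Longrightarrow\quad z=x.\tag{1}$$

As in [CRH], the Markov coding of Bowen, Ratner and Pollicott [B, R, P] is part of the framework.

**Coding theorem.** There are an irreducible subshift of finite type $(\Sigma,\sigma)$, a Hölder function $r>0$ with suspension flow
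$$Y=(\Sigma\times\mathbb R)/\big((\omega,t+r(\omega))\sim(\sigma\omega,t)\big),\qquad s_u[\omega,t]=[\omega,t+u],$$
and a continuous, bounded-to-one surjection $\pi:Y\to M$ with $\pi s_t=f_t\pi$. Moreover, $\pi^{-1}(\pi y)=\{y\}$ if $y$ is *doubly transitive*, meaning that both its half-orbits are dense.

The last assertion holds because such orbits avoid the boundaries of the Markov rectangles. It implies that every nonempty open subset of $Y$ contains the full preimage of a nonempty open subset of $M$. Hence $Y$ is topologically mixing.

Let $\omega^-=(\omega_i)_{i\le0}$, and let $\Sigma^-$ be the space of pasts. By Sinai's lemma, followed by averaging over backward iterates to retain positivity, we may assume that $r$ depends only on $\omega^-$. This changes $Y$ by a conjugacy. Put $r_-=\min r$ and $r_+=\max r$.

Write $p\sim_n p'$ if the last $n$ symbols of the two pasts agree. Write $pw$ for $p$ followed by the word $w$; only admissible concatenations are considered. Fix a future for each symbol, and let $p^*\in\Sigma$ be $p$ followed by the future of its last symbol. Birkhoff sums are denoted by $S_n$.

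### Transition probabilities and plaques

A *$g$-function* is a Borel function $g$ on $\Sigma^-$ with $\inf g>0$ and $\sum_a g(pa)=1$. A *$g$-measure* is an invariant probability on $\Sigma$ with $\mu(\omega_1=a\mid\omega^-=p)=g(pa)$. One exists whenever $g$ is continuous. Set
$$v_n(g)=\sup_{p\sim_np'}|\log g(p)-\log g(p')|,\qquad G_p(w)=\prod_{i=1}^{|w|}g(pw_1\cdots w_i),$$
$$O_n(p,p')=\sum_{|w|=n}\min\{G_p(w),G_{p'}(w)\},\qquad \rho(k)=\liminf_{N\to\infty}\ \inf_{p\sim_Np'}O_{kN}(p,p').$$
The overlap $O_n$ is nonincreasing in $n$, so $\rho$ is nonincreasing. Our general criterion is
$$\sup_k k\rho(k)=\infty.\tag{$\star$}$$

A *node* is a pair $q=(p,\tau)\in\Sigma^-\times\mathbb R$, and $\tau$ is its *clock*. Its *plaque* is
$$\Pi_q=\{[\omega,-\tau]:\omega^-=p\}.$$
Let $P_q$ be the probability on $\Pi_q$ obtained by drawing the future according to $G_p$. The children of $q$ are the nodes $qa=(pa,\tau+r(p))$. Their plaques partition $\Pi_q$, and
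$$P_q=\sum_a g(pa)P_{qa},\qquad (s_t)_*P_{(p,\tau)}=P_{(p,\tau-t)}.\tag{2}$$

For each $T$, the plaques of the nodes in
$$Z_T=\{(p,\tau):\tau\le T<\tau+r(p)\}$$
partition $Y$. Let $q_T(y)\in Z_T$ be the node whose plaque contains $y$. A *$g$-state* is a probability on $Y$ that, for every $T$, is a mixture of the measures $P_q$ with $q\in Z_T$. No invariance is assumed.

### Potentials

Let $\varphi\in C(M)$. After subtracting a constant, assume its pressure is zero. The leaf measures of [CRH] involve an infinite product whose logarithm is
$$\Delta(x,z)=\lim_{T\to\infty}\int_0^T\big(\varphi(f_{-t}z)-\varphi(f_{-t}x)\big)\,dt,\qquad z\in W^u(x).$$
We assume only that this limit exists pointwise. Then $\Delta$ is a Borel additive cocycle, and
$$\Delta(f_tx,f_tz)=\Delta(x,z)+\int_0^t\big(\varphi(f_sz)-\varphi(f_sx)\big)\,ds.\tag{3}$$

Put $\Phi(\omega)=\int_0^{r(\omega)}\varphi(\pi[\omega,t])\,dt$. A *normalization* of $\varphi$ is a $g$-function for which there is a bounded Borel function $u$ satisfying
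$$\Phi(\omega)=\log g((\sigma\omega)^-)+u(\sigma\omega)-u(\omega),\tag{4}$$
$$u(\omega')-u(\omega)=\Delta(\pi[\omega,0],\pi[\omega',0])\quad\text{whenever }\omega^-=\omega'^-.\tag{5}$$
If $u$ is continuous, (5) follows from (4) by telescoping. In the Hölder setting of [CRH], the Ruelle–Perron–Frobenius theorem gives a normalization with exponentially small $v_n$.

The potential has the *Bowen property* if, for some $\varepsilon>0$, its integrals along any two $\varepsilon$-close orbit segments of equal length differ by a uniformly bounded amount. Hölder potentials have this property, and their $\Delta$ converges. The same holds for any modulus of continuity $\varpi$ with $\int_0^1\varpi(s)\,ds/s<\infty$.

### Leaf measures

Let $(\nu_x)$ be a Borel family of measures on the leaves $W^u(x)$, with $\nu_x$ and $\nu_z$ proportional when $z\in W^u(x)$. A *leaf partition* is a partition $\xi$ of a Borel set $U$ into the fibres of a Borel map to a standard Borel space, such that each atom lies in a leaf and has finite positive measure.

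A probability $m$ *has leaf measures $\nu$* if, for every leaf partition, the conditional measures of $m|_U$ are $\nu_x(\,\cdot\mid\xi(x))$.

The hypothesis in [CRH] must also be understood as involving arbitrarily large plaques, as their proof does. A single partition cannot suffice, since $\nu_x$ normalized on one atom would satisfy the condition.

### Results

**Theorem A.** Let $\varphi\in C(M)$ have zero pressure and convergent $\Delta$. Assume one of the following:

- **(a)** $\varphi$ has the Bowen property;
- **(b)** $\varphi$ has a normalization with $\limsup\sqrt n\,v_n(g)<2\sqrt2$;
- **(c)** more generally, $\varphi$ has a normalization satisfying $(\star)$.

Then $\varphi$ has a unique equilibrium state $m_\varphi$. Formula (9) below defines a fully supported Radon measure $\nu_x$ on every leaf $W^u(x)$, with
$$\nu_z=e^{-\Delta(x,z)}\nu_x,\qquad (f_t)_*\nu_x=e^{\int_0^t\varphi(f_sx)\,ds}\,\nu_{f_tx}.\tag{6}$$
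A Borel probability, invariant or not, has leaf measures $\nu$ if and only if it equals $m_\varphi$.

If the normalization is continuous, then also $(f_t\pi)_*P_q\to m_\varphi$ as $t\to\infty$, uniformly in $q\in Z_0$.

**Theorem B.** There is a continuous $g$-function on the full shift on four symbols with
$$v_n(g)=O\big(\sqrt{\log\log n/n}\big)$$
that has two distinct $g$-measures. It normalizes a continuous potential on a mixing metric Anosov flow for which two distinct equilibrium states have the same leaf measures (9).

**Theorem C.** Let $\Sigma$ be a mixing subshift of finite type. Let $g$ be continuous and satisfy $(\star)$, for example because $\limsup\sqrt n\,v_n(g)<2\sqrt2$. Then there is a unique $g$-measure $\mu$, and for every $h\in C(\Sigma^-)$,
$$\sum_{|w|=n}G_p(w)h(pw)\longrightarrow\int h(\omega^-)\,d\mu\quad\text{uniformly in }p.$$

**Sources of ideas.** Hellinger estimates and couplings on geometrically growing blocks come from [JOP, BCJO]. The tilting in §3 is Chernoff's. The tail argument in §4 adapts a classical argument for Gibbs states [G]. Identity (10) is the usual symmetry of transverse measure theory, as in the work of Connes. The counterexample combines the majority cascades of [BK, BHS] with the idea of code-division multiplexing.

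## 3. The overlap estimate

**Lemma 1.** If $\beta=\limsup\sqrt n\,v_n(g)<\infty$, then
$$\rho(k)\ge(k+1)^{-\beta^2/8}\exp\Big(-\tfrac\beta2\sqrt{\log(k+1)}\Big).$$
In particular, $\beta<2\sqrt2$ implies $(\star)$, so (b) implies (c).

*Proof.* Let $p\sim_Np'$, with $N$ so large that $v_N\le1$. Put $V=\sum_{i=1}^n v_{N+i}^2$.

Given $w_1,\dots,w_{i-1}$, let $\gamma,\gamma'$ be the laws of $w_i$ under $G_p,G_{p'}$. Define
$$\ell_i=\log(\gamma/\gamma'),\qquad H_i=\sum_a\sqrt{\gamma(a)\gamma'(a)}.$$
Then $|\ell_i|\le v_{N+i}$. Let $\Gamma$ be the law on words with transition probabilities $\sqrt{\gamma\gamma'}/H_i$, and let $E_i$ be its conditional expectation at step $i$.

We have $E_ie^{\ell_i/2}=E_ie^{-\ell_i/2}=H_i^{-1}$. Therefore
$$H_i^{-1}=E_i\cosh(\ell_i/2)\le e^{v_{N+i}^2/8},\qquad |E_i\ell_i|=\big|E_i\big(\ell_i-2\sinh(\ell_i/2)\big)\big|\le v_{N+i}^3.$$
Put $L=\sum_i\ell_i$. The martingale $\sum_i(\ell_i-E_i\ell_i)$ has variance at most $V$, so $E_\Gamma|L|\le\sqrt V+v_NV$. Since
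$$\min(G_p,G_{p'})=\sqrt{G_pG_{p'}}\,e^{-|L|/2}=\Gamma\, e^{-|L|/2}\prod_iH_i,$$
Jensen's inequality gives
$$O_n(p,p')\ge\exp\big(-V/8-\sqrt V/2-v_NV/2\big).$$
For $n=kN$ and $N\to\infty$, we have $\limsup V\le\beta^2\log(k+1)$ and $v_N\to0$. ∎

## 4. Rigidity on the symbolic flow

**Lemma 2.** Assume $(\star)$. Let $\kappa$ and $\kappa'$ each be a weak limit of measures $P_q$ whose clocks tend to $-\infty$. For every $\varepsilon>0$, some coupling of $\kappa$ and $\kappa'$ gives positive mass to
$$\{(y,s_ty):y\in Y,\ |t|\le\varepsilon\}.$$

*Proof.* Put
$$\delta_N=\sum_{n\ge N}\ \sup_{p\sim_np'}|r(p)-r(p')|,$$
which tends to zero. Call two nodes *$N$-matched* if $p\sim_Np'$ and $|\tau-\tau'|\le\varepsilon-\delta_N$. Appending the same symbol to an $N$-matched pair gives an $(N+1)$-matched pair.

A *splitting* of $(q,q')$ is a finitely supported random pair $(Q,Q')$ of descendants, possibly the nodes themselves, such that
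$$\mathbb E P_Q=P_q,\qquad \mathbb E P_{Q'}=P_{q'}.$$
Splittings can be composed. By (2), appending random words with laws $G_p$ and $G_{p'}$, coupled in any way, is a splitting. In particular:

- nodes with clocks at most $T$ can be split into nodes of $Z_T$;
- we can append words of length $n$ that coincide with probability $O_n(p,p')$.

Let $\alpha(N)$ be the largest number with the following property: every pair with clocks at most $0$ has a splitting whose clocks are all at most $2r_+N$, and which is $N$-matched with probability at least $\alpha(N)$. For each pair an optimal splitting exists, because only finitely many descendants are allowed. Translating all clock bounds by a constant does not change $\alpha(N)$.

**Step 1: $\alpha(N)>0$ for all large $N$.** Choose $n$ with $\delta_n<\varepsilon/10$. For a word $w$ of length $n$, consider the open set
$$U_w=\{[\omega,t]:\omega^-\text{ ends in }w,\ |t|<\varepsilon/10\}.$$
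Fix one such word $w_*$. By mixing, there is $T_0>\varepsilon$ such that $s_TU_w\cap U_{w_*}\ne\emptyset$ for all $w$ and all $T\ge T_0$.

Given $(p,\tau)\in Z_0$, use $T=T_0-\tau$. We obtain $\omega$ and $j\ge1$ such that $\omega^-\sim_np$, the past $(\sigma^j\omega)^-$ ends in $w_*$, and
$$|S_jr(\omega)-(T_0-\tau)|<\varepsilon/5.$$
Here $j$ is bounded by a constant $j_1$. Appending $\omega_1\cdots\omega_j$ to $(p,\tau)$ gives a node whose past ends in $w_*$ and whose clock is within $3\varepsilon/10$ of $T_0$.

Thus any two nodes of $Z_0$ have $n$-matched descendants at depths at most $j_1$. For $N\ge\max(n,j_1)$, they have $N$-matched descendants at depths at most $2N$. Splitting first into $Z_0$, and then independently to these depths, gives $\alpha(N)\ge(\inf g)^{4N}$.

**Step 2: $\limsup\alpha(N)>0$.** By $(\star)$ and monotonicity, $\rho$ is everywhere positive, and we can choose $k$ with $k\rho(2k)>2$. Put $\rho_0=\rho(2k)/2$.

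Make up to $k$ successive attempts at an $N$-match, stopping at the first success. The probability of success is at least $1-(1-\alpha(N))^k$, and all clocks are at most $2r_+kN$.

After a success, append maximally coupled words of length $(2k-1)N$. For large $N$ they coincide with probability at least $\rho_0$, and then the pair is $2kN$-matched. All clocks are at most $2r_+(2kN)$. Hence, for all large $N$,
$$\alpha(2kN)\ge\Psi(\alpha(N)),\qquad \Psi(a)=\rho_0\big(1-(1-a)^k\big).$$
The function $\Psi$ is increasing, $\Psi(0)=0$ and $\Psi'(0)>1$. So $\Psi(a)\ge a$ for small $a$. Together with Step 1, this gives $\alpha_*>0$ such that $\alpha(N)\ge\alpha_*$ along a sequence $N=(2k)^iN_1$.

**Step 3: the coupling.** Take a large $N$ in this sequence, and nodes $q,q'$ with clocks at most $-2r_+N$. Split them into $Z_{-2r_+N}$ and attempt an $N$-match. With probability at least $\alpha_*$, we obtain an $N$-matched pair with clocks in $[-3r_+N,0]$.

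Put $k_1=\lceil3r_+/r_-\rceil+1$, and append maximally coupled words of length $k_1N$ to this pair. They coincide with probability at least $\rho(k_1)/2$. When they do, the first node passes through $Z_0$ with at least $N$ common symbols still to come. The product of the two final plaques then lies in the compact set
$$D_N=\big\{([\omega,t],[\omega',t']):\ \omega_i=\omega_i'\text{ for }|i|<N,\ \ 0\le t\le r_+,\ \ |t-t'|\le\varepsilon\big\}.$$
So the coupling $\mathbb E(P_Q\times P_{Q'})$ of $P_q$ and $P_{q'}$ gives $D_N$ mass at least $\alpha_*\rho(k_1)/2$. This bound does not depend on $N$.

Let the clocks tend to $-\infty$ along the sequences defining $\kappa,\kappa'$, and let $N\to\infty$ slowly. The sets $D_N$ decrease, so a limit coupling satisfies the same bound on $\bigcap_ND_N$. By compactness, this intersection consists of pairs $(y,s_ty)$ with $|t|\le\varepsilon$. ∎

**Proposition 3.** Under $(\star)$ there is at most one $g$-state. If $g$ is also continuous, there is exactly one, and $P_{(p,\tau)}$ converges to it as $\tau\to-\infty$, uniformly in $p$.

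*Proof.* Define
$$K(y)=\lim_{T\to-\infty}P_{q_T(y)}$$
wherever the weak limit exists. It suffices to take $T=-nr_-$, since this sequence skips no nodes. The domain of $K$ is Borel and flow invariant, and (2) gives
$$K(s_ty)=(s_t)_*K(y).\tag{7}$$
Call a probability $\kappa$ *pure* if $K(y)=\kappa$ for $\kappa$-almost every $y$.

Let $m$ be a $g$-state, and let $\mathcal F_T$ be the $\sigma$-algebra generated by $q_T$. The conditional law of $m$ given $\mathcal F_T$ is $P_{q_T(y)}$. By the reverse martingale theorem, $K$ exists almost everywhere and is the conditional law given $\bigcap_T\mathcal F_T$. Since $K$ is itself measurable for this $\sigma$-algebra, $K(y)$ is pure for almost every $y$. Thus $m=\int K\,dm$ is a mixture of pure measures.

Let $\kappa,\kappa'$ be pure. Lemma 2 applies to them. It yields $y$ and $|t|\le\varepsilon$ with $K(y)=\kappa$ and $K(s_ty)=\kappa'$. By (7), $\kappa'=(s_t)_*\kappa$. Letting $\varepsilon\to0$ gives $\kappa'=\kappa$. This proves uniqueness.

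Now suppose $g$ is continuous, so that $q\mapsto P_q$ is continuous. The set of mixtures over $Z_T$ contains every $P_q$ with clock at most $T$. It therefore equals the set of mixtures over $\Sigma^-\times[T-r_+,T]$, which is compact. Hence every limit of measures $P_q$ with clocks tending to $-\infty$ is a $g$-state. Existence and uniform convergence follow. ∎

**Proof of Theorem C.** Take $r\equiv1$ and use only integer clocks. Mixing of the flow was used only in Step 1 of Lemma 2. That step now follows from mixing of $\Sigma$: any two pasts can be continued to a common symbol by words of the same fixed length.

The proof of Proposition 3 then shows that there is exactly one $g$-state carried by $\{[\omega,0]:\omega\in\Sigma\}$, and that $P_{(p,-n)}$ converges to it uniformly in $p$. Every $g$-measure defines such a state. Integrating $h(\omega^-)$ gives the stated convergence. ∎

## 5. Proof of Theorem A under (c)

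A noninvariant measure might charge the boundaries of the Markov rectangles. We handle this by constructing a lift to $Y$ that requires no assumption about the boundaries.

### 5.1 Preimages of leaves

Points in one plaque are backward asymptotic, so $\pi^{-1}W^u(x)$ is a union of plaques.

**Lemma 4.**

1. The set $\pi^{-1}W^u_{\varepsilon_0/4}(x)$ is covered by finitely many plaques.
2. If $y$ is doubly transitive, or if $\pi$ is injective, then
$$\pi^{-1}W^u(\pi y)=\bigcup_T\Pi_{q_T(y)}.\tag{8}$$

*Proof.* We first show that some $\eta>0$ has the following property.

> If $d(y,y')<\eta$ and $\pi y'\in W^u_{\varepsilon_0/2}(\pi y)$, then $y'$ shares a plaque, with clock in $[-2r_+,2r_+]$, with a point of $\pi^{-1}(\pi y)$.

Write $y=[\omega,t]$ and $y'=[\omega',t']$, where $0\le t\le r_+$, the difference $|t-t'|$ is small, and $\omega,\omega'$ agree on a long central block. Let $\omega''$ have the past of $\omega'$ and the future of $\omega$, and put $y''=[\omega'',t']$.

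The points $y''$ and $y'$ share a plaque, and their backward orbits are uniformly close. The forward orbits of $y''$ and $y$ are uniformly close because $\delta_N\to0$. For small $\eta$, (1) gives $\pi y''=\pi y$. This proves the property.

For assertion 1, take a finite $\eta$-net in the set in question. The fibres of $\pi$ through its points are finite. Each point of these fibres lies in only finitely many plaques with clock in $[-2r_+,2r_+]$. By the property, these plaques cover the set.

For assertion 2, let $\pi y'\in W^u(\pi y)$. If $y$ is doubly transitive, choose $t_i\to\infty$ with $s_{-t_i}y\to y$. Then $\pi s_{-t_i}y'\to\pi y$. Since $y$ is the only preimage of $\pi y$, also $s_{-t_i}y'\to y$. If instead $\pi$ is injective, then $d(s_{-t}y,s_{-t}y')\to0$ directly.

In either case the property applies to $s_{-t}y,s_{-t}y'$ for some large $t$, and the fibre through $s_{-t}y$ is a singleton. These two points therefore share a plaque, and so do $y,y'$. ∎

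Since $W^u(x)=\bigcup_nf_nW^u_{\varepsilon_0/4}(f_{-n}x)$, only countably many plaques of $Z_T$ lie over each leaf.

### 5.2 The leaf measures

For $q=(p,\tau)$ with $\pi\Pi_q\subset W^u(x)$, choose $\omega$ with $\omega^-=p$ and set
$$c_x(q)=\exp\Big(\Delta(x,\pi[\omega,-\tau])+\int_{-\tau}^0\varphi(\pi[\omega,t])\,dt-u(\omega)\Big).$$
By (3) and (5), this does not depend on $\omega$. By (4), $c_x(qa)=g(pa)c_x(q)$.

Let $\deg(z)=\#\pi^{-1}(z)$, a bounded, flow invariant Borel function. Define
$$\tilde\nu_x=\sum_{\substack{q\in Z_T\\ \pi\Pi_q\subset W^u(x)}}c_x(q)P_q,\qquad \hat\nu_x=\pi_*\tilde\nu_x,\qquad \nu_x=\frac1{\deg}\,\hat\nu_x.\tag{9}$$
By (2), the sum does not depend on $T$. As in [CRH], we project symbolic leaf measures to $M$. The factor $1/\deg$ removes multiple counting.

These families are Borel in $x$ by the Lusin–Novikov theorem. Lemma 4(1) shows that $\nu_x$ is Radon. It has full support, because every $W^u_\varepsilon(z)$ contains the image of a plaque with sufficiently large clock.

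The cocycle identity and (3) give
$$c_z(q)=e^{-\Delta(x,z)}c_x(q),\qquad c_{f_tx}(p,\tau-t)=e^{-\int_0^t\varphi(f_sx)\,ds}c_x(p,\tau).$$
This proves (6). Also $\tilde\nu_z=e^{-\Delta(x,z)}\tilde\nu_x$.

The measure $\lambda_x=e^{-\Delta(x,\cdot)}\nu_x$ depends only on the leaf. Define $\hat\lambda_x$ from $\hat\nu_x$ in the same way.

**Lemma 5.** A probability $m$ has leaf measures $\nu$ if and only if, for every Borel $F\ge0$,
$$\iint F(x,z)\,d\nu_x(z)\,dm(x)=\iint F(z,x)\,d\lambda_x(z)\,dm(x).\tag{10}$$

*Proof.* Suppose $m$ has leaf measures $\nu$. First let $F$ be supported on pairs lying in a common atom of a fixed leaf partition. After disintegration, the contribution of an atom $A\ni o$ to either side is
$$\frac1{\nu_o(A)}\iint_{A\times A}F(x,z)e^{-\Delta(o,x)}\,d\nu_o(x)\,d\nu_o(z).$$
A finite atlas of small lamination charts, together with its images under the maps $f_n$, gives countably many leaf partitions. Any two points of a leaf share an atom of one of them. Decomposing a general $F$ accordingly proves (10).

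Conversely, let $\xi$ be a leaf partition of $U$. Apply (10) to
$$F(x,z)=\frac{h(z)\mathbf 1_{\xi(x)}(z)}{\nu_x(\xi(x))}\quad(x\in U),$$
extended by zero. We get $\int_U\nu_x(h\mid\xi(x))\,dm=\int_Uh\,dm$ for all Borel $h\ge0$. This identifies the conditional measures. ∎

Replacing $F$ by $F(x,z)\deg(x)\deg(z)$ shows that $m$ satisfies (10) if and only if $\deg\cdot m$ satisfies the same identity for $\hat\nu,\hat\lambda$. Call that identity $(\widehat{10})$.

### 5.3 Lifting and projecting

**Lemma 6.** Every probability $\hat m$ satisfying $(\widehat{10})$ is the projection of a $g$-state. Conversely, if (8) holds almost everywhere for a $g$-state, then its projection satisfies $(\widehat{10})$.

*Proof.* Call a Borel function $\chi(x,y)\ge0$, defined for $\pi y\in W^u(x)$, a *kernel* if $\int\chi(x,y)\,d\hat\lambda_{\pi y}(x)=1$ for every $y$. One example is $\chi_0(x,\pi y)$, where
$$\chi_0(x,z)=\frac{e^{\Delta(z,x)}\,\mathbf 1_{W^u_{\varepsilon_0/4}(z)}(x)}{\hat\nu_z(W^u_{\varepsilon_0/4}(z))}.$$
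For a kernel $\chi$, define a measure on $Y$ by
$$\tilde m_\chi(H)=\iint H(y)\chi(x,y)\,d\tilde\nu_x(y)\,d\hat m(x).$$

This measure does not depend on $\chi$. Indeed, given a second kernel $\chi'$, apply $(\widehat{10})$ to
$$F(x,z)=\int H(y)\chi(x,y)\chi'(z,y)\,d\tilde\nu_z(y).$$
Since $d\tilde\nu_z(y)\,d\hat\nu_x(z)=d\tilde\nu_x(y)\,d\hat\lambda_x(z)$, the left side is $\tilde m_\chi(H)$. The right side is $\tilde m_{\chi'}(H)$. Denote the common measure by $\tilde m$.

Using the kernel $\chi_0(x,\pi y)$, and applying $(\widehat{10})$ to $h(z)\chi_0(x,z)$, gives $\pi_*\tilde m=\hat m$.

Now fix $T$ and use the kernel
$$\chi(x,y)=\chi_0(x,\pi[p^*,-\tau]),\qquad (p,\tau)=q_T(y).$$
It is constant in $y$ on each plaque of $Z_T$. By (9), $\tilde m$ is a mixture of the $P_q$ with $q\in Z_T$. As $T$ is arbitrary, $\tilde m$ is a $g$-state.

For the converse, write both sides of $(\widehat{10})$ as integrals over pairs $(y,y')$ in $Y$, and restrict them to $q_T(y)=q_T(y')$. After disintegrating the state over $Z_T$, a node $q$ contributes
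$$\iint F(\pi y,\pi y')\,c_{\pi y}(q)\,dP_q(y)\,dP_q(y')$$
to either side. Let $T\to-\infty$, using (8) and monotone convergence. ∎

### 5.4 Conclusion

Invariant measures lift through $\pi$, and finite-to-one maps preserve entropy. By Abramov's formula, $\Phi$ has zero pressure, and the equilibrium states of $\varphi$ are exactly the projected suspensions of those of $\Phi$. The latter exist because $\Phi$ is continuous on a subshift.

We use Ledrappier's argument [L]. For an invariant $\mu$, write $\mu(a\mid p)$ for the conditional law of the next symbol. By (4),
$$h_\mu(\sigma)+\int\Phi\,d\mu=-\int\sum_a\mu(a\mid p)\log\frac{\mu(a\mid p)}{g(pa)}\,d\mu.\tag{11}$$
The right side is nonpositive, and vanishes exactly for $g$-measures. So the equilibrium states of $\Phi$ are the $g$-measures.

Because $r$ depends only on the past, the suspension of a $g$-measure is a mixture over $Z_0$. It is flow invariant, so it is a $g$-state. Proposition 3 now shows that there is exactly one $g$-state $\tilde\mu$, and that $m_\varphi=\pi_*\tilde\mu$ is the unique equilibrium state.

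The measure $\tilde\mu$ is ergodic, being the suspension of a unique equilibrium state. It has full support because $\inf g>0$. Almost every point is therefore doubly transitive. Thus (8) holds $\tilde\mu$-almost everywhere, and $\deg=1$ holds $m_\varphi$-almost everywhere. By Lemmas 5 and 6, $m_\varphi$ has leaf measures $\nu$.

If $m$ has leaf measures $\nu$, the same lemmas show that $\deg\cdot m$ is proportional to $m_\varphi$. Since $\deg=1$ almost everywhere for $m_\varphi$, we get $m=m_\varphi$.

The last assertion of Theorem A follows from Proposition 3 and (2). ∎

## 6. Bowen potentials: (a) implies (c)

The Bowen property gives a constant $C_1$ such that
$$|S_n\Phi(\omega)-S_n\Phi(\omega')|\le C_1\quad\text{whenever }\omega_i=\omega'_i\text{ for }1\le i\le n.\tag{12}$$
To see this, discard a fixed large number of terms at both ends. The remaining orbit segments are as close as the Bowen property requires, and their lengths differ by at most $\delta_1$.

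Following Sinai, set
$$u_0(\omega)=\Delta(\pi[(\omega^-)^*,0],\pi[\omega,0])=\sum_{k\ge1}\big(\Phi(\sigma^{-k}\omega)-\Phi(\sigma^{-k}(\omega^-)^*)\big).$$
This Borel function is bounded by (12), and it satisfies (5). By (3), the function $\Phi+u_0-u_0\circ\sigma$ depends only on $(\sigma\omega)^-$. Write it as $\psi((\sigma\omega)^-)$, and put
$$\mathcal Lh(p)=\sum_ae^{\psi(pa)}h(pa).$$

By (12), $\mathcal L^n1(p)$ and $\mathcal L^n1(p')$ are uniformly comparable when $p\sim_1p'$. Connecting symbols by words of bounded length, and using that $\psi$ is bounded, gives
$$\sup\mathcal L^n1\le C_2\inf\mathcal L^n1.$$
The suprema are submultiplicative and the infima are supermultiplicative. Both have exponential growth rate equal to the pressure of $\Phi$, which is zero. Hence $\inf\mathcal L^n1\le1\le\sup\mathcal L^n1$, and
$$C_2^{-1}\le\mathcal L^n1\le C_2.$$

Let $h_0=\limsup_n\mathcal L^n1$. The sum defining $\mathcal L$ is finite, so $\mathcal Lh_0\ge h_0$. Thus $\mathcal L^nh_0$ increases to a Borel function $h$ with $C_2^{-1}\le h\le C_2^2$ and $\mathcal Lh=h$ everywhere. Then
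$$g(pa)=e^{\psi(pa)}\frac{h(pa)}{h(p)},\qquad u(\omega)=u_0(\omega)-\log h(\omega^-)$$
define a normalization of $\varphi$.

By (4) and (12), $G_p(w)\le C_3G_{p'}(w)$ for all $w$ whenever $p\sim_1p'$. So $\rho(k)\ge C_3^{-1}$, and $(\star)$ holds. This completes the proof of Theorem A. ∎

## 7. Examples and the proof of Theorem B

### 7.1 Every continuous $g$ occurs

Take $M=Y$ and $\pi=\mathrm{id}$. For instance, a full shift with a roof that depends on the current symbol and takes the values $1$ and $\sqrt2$ gives a mixing metric Anosov flow. Given a continuous $g$, define
$$\varphi_g[\omega,t]=\frac{6t(r(\omega)-t)}{r(\omega)^3}\log g(\omega^-),\qquad 0\le t\le r(\omega).$$
This function is continuous. By (8), the integrand defining $\Delta$ eventually vanishes. Equations (4) and (5) hold with $u(\omega)=-\log g(\omega^-)$.

By (11), $\varphi_g$ has zero pressure, and the suspension of every $g$-measure is an equilibrium state. Lemmas 4–6 did not use $(\star)$, so **all these equilibrium states have the leaf measures (9)**.

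For example, on the alphabet $\{\pm1\}$ take
$$g(p)=\tfrac12\Big(1+c\,p_0\sum_{n\ge1}n^{-3/2}p_{-n}\Big)$$
with $c>0$ small. Then (b) holds. The Birkhoff sums along a block of $n$ plus signs, preceded by the two constant pasts, differ by order $\sqrt n$. So Theorem A applies to potentials that violate (12) and are not Bowen.

By the statement in bold, Theorem B reduces to its first assertion.

### 7.2 The counterexample

Write the four symbols as $\omega_t=(a_t,b_t)\in\{\pm1\}^2$. Put
$$\epsilon_j=32\sqrt{2^{-j}\log j},$$
and choose $j_0\ge12$ with $\sum_{j\ge j_0}\epsilon_j\le\frac12$. With $\operatorname{sgn}0=1$, define
$$\theta_j(t)=\operatorname{sgn}\sum_{s=t-j-2^j}^{t-j-1}b_sa_{s-j-1},\qquad B(t)=\sum_{j\ge j_0}\epsilon_j\theta_j(t)a_{t-j},$$
$$g(\omega^-)=\tfrac14\big(1+b_0B(0)\big).$$
The idea is that level $j$ transmits its sign using the code $a_{t-j}$, and obtains that sign by decoding level $j+1$.

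The quantity $B(0)$ depends only on negative coordinates, and $|B|\le\frac12$. Hence $g$ is a continuous $g$-function. The $j$-th term of $B(0)$ depends only on the last $2^j+2j+2\le2^{j+1}$ symbols. Therefore
$$v_n(g)\le4\sum_{j\ge j_0,\ 2^{j+1}>n}\epsilon_j=O\big(\sqrt{\log\log n/n}\big).$$

Fix a sign $\varsigma$ and an integer $J>j_0$. Replace $\theta_j$ by the constant $\varsigma$ for every $j\ge J$. This defines a continuous $g$-function $g_J^\varsigma$, which converges uniformly to $g$ as $J\to\infty$. Choose a $g_J^\varsigma$-measure $\mu_J^\varsigma$. We work under this measure, with the modified $\theta_j$ and $B$.

Let $\mathcal G_t$ be generated by the coordinates up to $t$. Given $\mathcal G_{t-1}$, the sign $a_t$ has mean zero and $b_t$ has mean $B(t)$.

**The noise at one level.** Fix $j_0\le j<J$. We have
$$b_sa_{s-j-1}=\epsilon_{j+1}\theta_{j+1}(s)+\zeta_s,\tag{13}$$
where
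$$\zeta_s=(b_s-B(s))a_{s-j-1}+\sum_{i\ge j_0,\ i\ne j+1}\epsilon_i\,\theta_i(s)a_{s-i}a_{s-j-1}.$$
The first term is a martingale difference sequence bounded by $3/2$.

For the term with index $i$, put $d=\min(i,j+1)$. The variable $\theta_i(s)$ is $\mathcal G_{s-i-1}$-measurable. So $\theta_i(s)a_{s-i}a_{s-j-1}$ is $a_{s-d}$ times a $\mathcal G_{s-d-1}$-measurable sign. It is therefore a martingale difference sequence for the filtration $(\mathcal G_{s-d})_s$.

Thus $\zeta$ is a combination, with nonnegative coefficients of total at most $2$, of martingale difference sequences bounded by $1$. Each has its own filtration.

Let $n=2^{j+2}$. For a sequence $X$, let $X^\#$ be the maximum of $|\sum_{s\in I}X_s|$ over integer intervals $I\subset[-n,-1]$. For each of these martingale difference sequences, the maximal Azuma–Hoeffding inequality gives
$$\Pr(X^\#\ge x)\le2e^{-x^2/(8n)},\qquad\text{hence}\qquad \mathbb E\exp\frac{(X^\#)^2}{16n}\le3.$$
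Since $X\mapsto X^\#$ is a seminorm, convexity gives $\mathbb E\exp\big((\zeta^\#)^2/(64n)\big)\le3$. Consequently,
$$\Pr\big(\zeta^\#\ge2^j\epsilon_{j+1}\big)\le3\exp\Big(-\frac{4^j\epsilon_{j+1}^2}{64\cdot2^{j+2}}\Big)=\frac3{(j+1)^2}.\tag{14}$$

**The cascade.** Put $I_j=[-2^{j+1},0]$. For $t\in I_j$, the sum defining $\theta_j(t)$ runs over $2^j$ consecutive integers in $[-2^{j+2},-1]\subset I_{j+1}$.

Suppose that $\theta_{j+1}=\varsigma$ throughout $I_{j+1}$ and that the event in (14) does not occur. Then (13) gives $\theta_j=\varsigma$ throughout $I_j$. Starting from $\theta_J\equiv\varsigma$ and using a union bound,
$$\mu_J^\varsigma\{\theta_{j_0}(0)=\varsigma\}\ge1-\sum_{j\ge j_0}\frac3{(j+1)^2}\ge\frac34.$$

Let $\mu^\varsigma$ be a weak limit point as $J\to\infty$. Since $g_J^\varsigma\to g$ uniformly, $\mu^\varsigma$ is a $g$-measure. The event above is clopen, so
$$\mu^+\{\theta_{j_0}(0)=1\}\ge\tfrac34,\qquad \mu^-\{\theta_{j_0}(0)=1\}\le\tfrac14.$$
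Thus $\mu^+\ne\mu^-$, which proves Theorem B. ∎

## 8. Scope

Condition (b) concerns the normalization in a Markov coding, and the examples of §7 live on symbolic flows. I do not claim a counterexample on a smooth manifold. The range between $2\sqrt2\,n^{-1/2}$ and a constant times $\sqrt{\log\log n/n}$ is not settled here.
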